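\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[square,comma]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sh}{\mathrm{share}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Bs}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}

\title{Beating tour splitting for the min-max multiple TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the min-max multiple TSP, $k$ salesmen with a common depot must visit all
points of a metric space, and the longest route is to be minimized. Since the
1970s the best approximation ratio has been $\alpha+1-\frac1k$, obtained by
splitting an $\alpha$-approximate TSP tour; for large $k$ this is essentially
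$\frac52$. We give a polynomial-time $\frac{12}{5}$-approximation algorithm,
where $k$ is part of the input. For fixed $k$ we determine the approximability
in terms of that of the TSP: the ratio $\alpha+\epsilon$ can be achieved, even
in digraphs and with individual endpoints for the salesmen. Both results build
on the way in which \citet{TV18} use the level cuts of a distance function. The
new ingredients are a reweighting of the far level cuts, a rule by which $q-1$
salesmen do $q$ trips, and a decomposition of few walks into parts of small
diameter.
\end{abstract}

\section{Introduction}

Most of the classical approximation ratios for traveling salesman problems have
been improved in the last fifteen years (see the book by \citet{TV25}). This
includes the ratio $\frac32$ of \citet{Chr76} and \citet{Ser78} for the metric
TSP, which Karlin, Klein, and Oveis Gharan lowered by about $10^{-36}$; see
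\citet{KKO23} for a deterministic algorithm. Much less has happened for the
problem of dividing the work evenly among several salesmen.

An instance of the \emph{min-max multiple TSP} consists of a finite metric space
$(V,c)$, a depot $s\in V$, and a positive integer $k$. A \emph{route} is a closed
walk from $s$ to $s$. It may be trivial, and it may visit vertices (including
$s$) repeatedly; such visits can be skipped by the triangle inequality. We look
for $k$ routes that together visit all vertices, and we minimize the length of
the longest one. Let $\opt$ denote this minimum.

\citet{FHK78} showed that an $\alpha$-approximation algorithm for the metric TSP
yields the ratio $\alpha+1-\frac1k$. To our knowledge, the additive loss of
$1-\frac1k$ has not been reduced for general metrics. Hence the best ratio for
unbounded $k$ differs from $\frac52$ only by the tiny gain inherited from the
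TSP. Capacitated vehicle routing had a similar barrier of $\alpha+1$, which
\citet{BTV23} broke by a small constant. Their objective is the total length,
which gives no control over the longest route.

In this paper we obtain the ratio $\frac{6}{4-\alpha}+\epsilon$, for any
$\alpha\in(1,\frac32]$ and $\epsilon>0$. In particular, the min-max multiple TSP
has a $\frac{12}{5}$-approximation algorithm.

If $k$ is a constant, we remove the additive loss up to an arbitrary
$\epsilon>0$. This part also works in digraphs, and each salesman may have a
start and an end of their own. \citet{Fri13} introduced this setting for the
\emph{sum} of the lengths and briefly discussed the min-max objective. For the
sum, \citet{CT26} recently gave an $O(k)$-approximation in time $n^{O(k)}$, and
\citet{Li26} gave a reduction to the asymmetric TSP that loses only $\epsilon$
for fixed $k$. The latter improves on \citet{FS07} and is the directed
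counterpart of a theorem of \citet{TVZ22}. For the longest walk it implies the
ratio $k(\alpha+\epsilon)$. We show that the factor $k$ is unnecessary.

\subsection{Preliminaries on heights and ascents}

We write $n:=|V|$ and $x^+:=\max\{x,0\}$. All input numbers are rational. The
\emph{height} of a vertex $v$ is $d(v):=c(s,v)$. Clearly $2d(v)\le\opt$. For
$u,v\in V$ define the \emph{valley}
\[
 \val(u,v)\ :=\ \tfrac12\bigl(d(u)+d(v)-c(u,v)\bigr).
\]
By the triangle inequality, $0\le\val(u,v)\le\min\{d(u),d(v)\}$. We picture a
step from $u$ to $v$ as a descent from height $d(u)$ to height $\val(u,v)$,
followed by a climb to height $d(v)$. The two moves have total length $c(u,v)$.

For a walk $Q=v_0,\dots,v_N$ and $\theta\ge0$, the \emph{ascent of $Q$ above
$\theta$} is
\begin{equation}\label{eq:asc}
 \asc_\theta(Q)\ :=\ \int_\theta^\infty
 \bigl|\{i:\ \val(v_{i-1},v_i)\le y<d(v_i)\}\bigr|\,dy ,
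\end{equation}
and $\asc(Q):=\asc_0(Q)$. Step $i$ contributes
$(d(v_i)-\theta)^+-(\val(v_{i-1},v_i)-\theta)^+$ to \eqref{eq:asc}. The function
\[
 c_\theta(u,v)\ :=\ (d(u)-\theta)^++(d(v)-\theta)^+-2(\val(u,v)-\theta)^+
\]
is symmetric and nonnegative, and $c_0=c$. Summing over the steps of a closed
walk $Q$ gives
\begin{equation}\label{eq:closed}
 c_\theta(Q)=2\,\asc_\theta(Q),\qquad\text{in particular}\qquad c(Q)=2\,\asc(Q).
\end{equation}

\subsection{Outline of the Frederickson--Hecht--Kim algorithm}

The $k$ optimum routes together form a TSP tour, so one can compute a tour of
length at most $\alpha k\,\opt$. Cut it into $k$ pieces of length at most
$\alpha\,\opt$, and join both ends of every piece to the depot. Each of the two
connections has length at most $\frac12\opt$, which gives the ratio $\alpha+1$.
The term $-\frac1k$ is due to the first and the last piece, which need only one
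connection.

This analysis is tight only if cuts fall at vertices of height about
$\frac12\opt$. An optimum route through such a vertex spends almost all its
length on getting there and back, so there is little work to do at this height.
This alone does not suffice, because a single far vertex at every cut already
causes the full loss.

\subsection{Summary of new techniques and structure of the paper}

Our starting point is the reduction by \citet{TV18} of the $s$-$t$-path TSP to
instances in which $s$ and $t$ are close; it goes back to a dynamic program of
\citet{BCKLMM07}. They place the vertices on a line according to the distance
from $s$ and charge the length of an optimum tour to the level cuts that it
crosses. If the tour has to get far, many level cuts are crossed only once, and
these crossings can be guessed. We use this idea in two ways.

For many salesmen there are too many crossings to guess, but the charging
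argument still limits how often the far level cuts are crossed. In
Section~\ref{sec:reweight} we make these cuts more expensive before calling the
TSP algorithm, so that its tour inherits such a bound. (Vertices near the
maximum height also play a special role in the work of \citet{NR12} on
distance-constrained vehicle routing.)

In Section~\ref{sec:cover} we cover this tour by pieces. Now a salesman may
serve two pieces, and a piece may be distributed among many salesmen. We express
this by assigning to each piece a fraction of a salesman, as with the weight
functions used in bin packing. Section~\ref{sec:many} combines the two steps.
The rounding wastes $O(\sqrt k)$ salesmen, which is harmless if $k$ exceeds a
constant (Theorem~\ref{thm:many}).

For few salesmen we do guess crossings. Section~\ref{sec:decomp} shows that
cutting along level cuts repeatedly leads to parts of negligible diameter, while
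every set that occurs is entered only a constant number of times. In
Section~\ref{sec:few} we apply this to an optimum solution \emph{together with}
a rough solution that we can compute. The relevant sets then belong to a known
family of polynomial size. (\citet{Zen19} obtains such a family from an LP
solution.) In a part of negligible diameter, one tour can be divided among the
salesmen in any proportion. This yields Theorem~\ref{thm:few}.

Sections \ref{sec:reweight}--\ref{sec:many} and Sections
\ref{sec:decomp}--\ref{sec:few} do not depend on each other.

\section{Reweighting the far level cuts}\label{sec:reweight}

In this section and the next, we assume $d(v)\le1$ for all $v\in V$. We fix a
rational number $\beta\in(0,\frac12]$ and set
\[
 \theta:=1-\beta,\qquad p:=1+2\beta,\qquad C:=p+\theta=2+\beta .
\]
The optimum routes will have length at most $2$, and ours at most $2C$. The
reader may think of $\beta=\frac25$ and $C=\frac{12}5$.

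\begin{lemma}\label{lem:route}
Every route $R$ with $c(R)\le2$ satisfies
$\asc(R)+\frac12\asc_\theta(R)\le1+\frac\beta2$.
\end{lemma}

\begin{proof}
By \eqref{eq:closed} we have $\asc(R)\le1$. If $R$ has no vertex of height more
than $\theta$, then $\asc_\theta(R)=0$. Otherwise let $y\in[0,\theta)$, and
consider the first step $(u,v)$ of $R$ with $d(v)>y$. It satisfies
$\val(u,v)\le d(u)\le y<d(v)$. So the integrand in \eqref{eq:asc} is at least
$1$ on $[0,\theta)$, and $\asc_\theta(R)\le\asc(R)-\theta\le\beta$.
\end{proof}

\begin{theorem}\label{thm:walk}
With one call to an $\alpha$-approximation algorithm for the metric TSP and
polynomial additional time, we can compute a route $Q$ that visits all vertices
and has the following property. If $V$ can be visited by $k$ routes of length at
most $2$ each, then
\[
 \asc(Q)+\tfrac12\asc_\theta(Q)\ \le\ \alpha k\bigl(1+\tfrac\beta2\bigr).
\]
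\end{theorem}

\begin{proof}
Give the complete graph on $V$ the weights $c':=c+\frac12c_\theta$. Apply the
TSP algorithm to the shortest-path metric of $c'$, and obtain $Q$ by replacing
each edge of the tour by a $c'$-shortest path. By \eqref{eq:closed} and
Lemma~\ref{lem:route}, the concatenation of the $k$ routes has $c'$-length at
most $k(2+\beta)$. Hence
$2\,\asc(Q)+\asc_\theta(Q)=c'(Q)\le\alpha k(2+\beta)$.
\end{proof}

\section{Covering a walk by short routes}\label{sec:cover}

Let $Q=v_0,\dots,v_N$ be a route that visits all vertices. We will cover it by
routes of length at most $2C$, using about
$\frac1p\bigl(\asc(Q)+\frac12\asc_\theta(Q)\bigr)$ of them.

\subsection{Blocks and windows}

Let $L_i$ be the length of $v_0,\dots,v_i$. We represent the index $i$ by the
interval $I_i:=[D_i,A_i]$, where
\[
 D_i:=\tfrac12\bigl(L_i-d(v_i)\bigr),\qquad A_i:=\tfrac12\bigl(L_i+d(v_i)\bigr).
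\]
It has length $d(v_i)\le1$. By the triangle inequality, the sequences $(D_i)$
and $(A_i)$ are both nondecreasing. Both begin with $0$ and end with
$\frac12c(Q)=\asc(Q)$.

A \emph{block} is a nonempty set $\{i,\dots,j\}$ of consecutive indices, and its
\emph{size} is $A_j-D_i$. Its \emph{trip} is the route $s,v_i,\dots,v_j,s$. The
length of this trip is $d(v_i)+L_j-L_i+d(v_j)$, which is twice the size.

A \emph{window} is a closed interval of real numbers. It \emph{contains} the
index $i$ if it contains $I_i$. By monotonicity, the indices contained in a
window of length $\lambda$ form a block of size at most $\lambda$, unless there
are none.

\begin{lemma}\label{lem:subdivide}
Let $\tau>0$, and let $m$ be a positive integer. The indices contained in a
window of length at most $1+m\tau$ can be covered by at most $m$ blocks of size
at most $1+\tau$.
\end{lemma}

\begin{proof}
We may assume that the window is $[z,z+1+m\tau]$. Consider the $m$ windows
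$[z+j\tau,\,z+1+(j+1)\tau]$ for $j=0,\dots,m-1$. Given an index $i$ in the large
window, take the largest $j\le m-1$ with $z+j\tau\le D_i$. If $j=m-1$, then
window $j$ ends where the large window ends. Otherwise
$A_i\le D_i+1<z+1+(j+1)\tau$. In both cases window $j$ contains $i$.
\end{proof}

\subsection{Sharing salesmen among blocks}

One salesman can do the trips of several blocks if their sizes sum to at most
$C$. Some blocks of size more than $\frac C2$ also need less than a whole
salesman.

\begin{definition}
The \emph{type} of a block $X$ of size less than $1+\beta$ is the smallest
integer $q\ge2$ such that the size of $X$ is at most $1+\beta-\frac\beta q$. We
then set $\sh(X):=1-\frac1q$. A block $X$ whose size lies in $[1+\beta,C]$ has no
type, and $\sh(X):=1$.
\end{definition}

From now on we only consider blocks of size at most $C$.

\begin{lemma}\label{lem:pack}
Given blocks of total share at most $S$, we can compute at most $S+2\sqrt{2S}$
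routes of length at most $2C$ that visit all vertices of these blocks.
\end{lemma}

\begin{proof}
We first show that $q$ blocks of type $q$ can be served by $q-1$ routes. The last
of these blocks is contained in a window of length $1+(q-1)\frac\beta q$. By
Lemma~\ref{lem:subdivide} it can be covered by at most $q-1$ blocks of size at
most $1+\frac\beta q$. Each of our routes does the trip of one of the first
$q-1$ blocks and then the trip of at most one of these small blocks. Its length
is at most $2(1+\beta-\frac\beta q)+2(1+\frac\beta q)=2C$.

For each $q$, form as many groups of $q$ blocks of type $q$ as possible. Every
remaining block gets a route of its own. The number of routes exceeds the total
share by $\frac1q$ for each remaining block of type $q$, and by nothing else.
Let $m:=\lceil\sqrt{2S}\,\rceil$. Each of the types $2,\dots,m$ contributes less
than $1$ to this excess. Every share is at least $\frac12$, so there are at most
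$2S$ blocks, and the types above $m$ contribute at most $\frac{2S}m$ together.
Finally, $m-1+\frac{2S}m\le2\sqrt{2S}$.
\end{proof}

The next bound will be applied to the far portions of $Q$.

\begin{lemma}\label{lem:local}
Let $e>0$. The indices contained in a window of length $\theta+e$ can be covered
by blocks of total share at most $\dfrac{e}{2\min\{e,\beta\}}$.
\end{lemma}

\begin{proof}
We may assume that the window contains an index.

\smallskip\noindent\textbf{Case 1:} $e\le\frac32\beta$.
Then $\theta+e\le1+\frac\beta2$, so one block of type $2$ suffices. Its share is
$\frac12$.

\smallskip\noindent\textbf{Case 2:} $\frac32\beta<e<2\beta$.
Let $t:=2\beta-e$ and $q:=\lceil\beta/t\rceil$. Since $\beta/t>2$, we have
$3\le q\le2\beta/t$. Moreover, $\theta+e=1+\beta-t\le1+\beta-\frac\beta q$. So
one block suffices, and its share is at most
$1-\frac1q\le1-\frac t{2\beta}=\frac e{2\beta}$.

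\smallskip\noindent\textbf{Case 3:} $2\beta\le e\le p$.
Then $\theta+e\le C$, so one block suffices. Its share is at most
$1\le\frac e{2\beta}$.

\smallskip\noindent\textbf{Case 4:} $e>p$.
Apply Lemma~\ref{lem:subdivide} with $\tau=1+\beta$ and
$m=\lceil\frac{e-\beta}{1+\beta}\rceil$. The resulting blocks have size at most
$C$. From $\beta\le\frac12$ we get $p\ge4\beta$ and $1+\beta\ge2\beta$. Hence the
total share is at most
\[
 m\ \le\ 2+\frac{e-p}{1+\beta}\ \le\ \frac p{2\beta}+\frac{e-p}{2\beta}
 \ =\ \frac e{2\beta}.\qedhere
\]
\end{proof}

\subsection{A cover of small total share}

Call an index $i$ \emph{far} if $d(v_i)>\theta$, and then let
$J_i:=[D_i+\theta,A_i]$. Let $Z$ be the union of these intervals.

\begin{lemma}\label{lem:Z}
The measure of $Z$ is at most $\asc_\theta(Q)$.
\end{lemma}

\begin{proof}
Let $z\in J_j$, and let $i$ be the smallest index with $A_i\ge z$. Then $i\le j$,
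and $i\ge1$ because $z\ge\theta>0=A_0$. Moreover, $D_i+\theta\le D_j+\theta\le z$.
So $Z$ is covered by the sets $(A_{i-1},A_i]\cap[D_i+\theta,\infty)$ for
$i=1,\dots,N$. We have $A_{i-1}-D_i=\val(v_{i-1},v_i)$ and $A_i-D_i=d(v_i)$.
Hence the $i$-th of these sets is a translate of
$(\val(v_{i-1},v_i),d(v_i)]\cap[\theta,\infty)$, and its measure is the
contribution of step $i$ to $\asc_\theta(Q)$.
\end{proof}

\begin{theorem}\label{thm:cover}
Let $S:=\frac1p\bigl(\asc(Q)+\frac12\asc_\theta(Q)\bigr)+2$. In polynomial time
we can compute at most $S+2\sqrt{2S}$ routes of length at most $2C$ that visit
all vertices.
\end{theorem}

\begin{proof}
Consider the linear program
\[
 \min\Bigl\{\sum_X\sh(X)\,x_X:\ \sum_{X\ni i}x_X\ge1\ \ (i=0,\dots,N),\ \ x\ge0\Bigr\},
\]
which has a variable for each block $X$ of size at most $C$. The ones in each
column of its matrix are consecutive, so the matrix is totally unimodular (see
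\citet{Sch86}). Hence we can compute an integral optimum solution in polynomial
time. By Lemma~\ref{lem:pack} it suffices to exhibit a fractional solution of
value at most $S$. We define it as a sum $x'+x''$.

Let $x'_X$ be $\frac1p$ times the measure of the set of all $z\in[-C,\asc(Q)]$
for which $X$ is the set of indices contained in $[z,z+C]$. All shares are at
most $1$, so the value of $x'$ is at most
$\frac1p(\asc(Q)+C)\le\frac1p\asc(Q)+2$. The window $[z,z+C]$ contains $i$ if and
only if $z\in[A_i-C,D_i]$, and this is a subset of $[-C,\asc(Q)]$. Therefore
\begin{equation}\label{eq:deficit}
 \sum_{X\ni i}x'_X\ =\ \frac{C-d(v_i)}p\ =\ 1-\frac{d(v_i)-\theta}p .
\end{equation}
So only the far indices need more.

For every connected component $[z,z+e]$ of $Z$ we do the following. Let
$b:=\min\{e,\beta\}$. Apply Lemma~\ref{lem:local} to the window
$[z-\theta,z+e]$, and add $\frac bp$ to $x''_X$ for each of the resulting blocks
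$X$. This costs at most $\frac bp\cdot\frac e{2b}=\frac e{2p}$. By
Lemma~\ref{lem:Z}, the value of $x''$ is at most $\frac1{2p}\asc_\theta(Q)$.

Now let $i$ be far, and let $[z,z+e]$ be the component that contains $J_i$. Then
$I_i\subseteq[z-\theta,z+e]$, so $\sum_{X\ni i}x''_X\ge\frac bp$. The length
$d(v_i)-\theta$ of $J_i$ is at most $e$ and at most $1-\theta=\beta$, and hence
at most $b$. Together with \eqref{eq:deficit} this shows that $x'+x''$ is
feasible.
\end{proof}

\section{Instances with many salesmen}\label{sec:many}

\begin{theorem}\label{thm:many}
Let $\alpha\in(1,\frac32]$ and $\epsilon>0$ be constants, and suppose that the
metric TSP has a polynomial-time $\alpha$-approximation algorithm. Then there is
a constant $k_0$ such that the min-max multiple TSP, restricted to instances
with $k\ge k_0$, has a polynomial-time
$\bigl(\frac6{4-\alpha}+\epsilon\bigr)$-approximation algorithm.
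\end{theorem}

\begin{proof}
We may assume $\epsilon\le\frac15$. Choose a rational number $\beta$ with
$\frac6{4-\alpha}<2+\beta\le\frac6{4-\alpha}+\frac\epsilon2$. Then
$\beta\in(0,\frac12]$ and $\beta(4-\alpha)>2\alpha-2$. The latter is equivalent
to
\[
 \gamma\ :=\ \frac{\alpha\,(1+\beta/2)}{1+2\beta}\ <\ 1 .
\]
Hence there is a $k_0$ with $\gamma k+2+2\sqrt{2\gamma k+4}\le k$ for all
$k\ge k_0$.

Let $d_{\max}$ be the maximum height; we may assume that it is positive. We have
$2d_{\max}\le\opt\le2n\,d_{\max}$. Try the values
$B=2d_{\max}(1+\frac\epsilon5)^j$ for $j=0,1,\dots$, up to the first one that is
at least $2n\,d_{\max}$. For each of them multiply the metric by $\frac2B$, so
that all heights are at most $1$, and apply Theorem~\ref{thm:walk} and then
Theorem~\ref{thm:cover}. Return the best outcome that has at most $k$ routes,
adding trivial routes if necessary.

One of the values satisfies $\opt\le B\le(1+\frac\epsilon5)\opt$. For this one,
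Theorem~\ref{thm:walk} gives $S\le\gamma k+2$, and so we get at most $k$ routes.
In the original metric, each has length at most
$(2+\beta)B\le\bigl(\frac6{4-\alpha}+\epsilon\bigr)\opt$.
\end{proof}

\section{Decomposing few walks into parts of small diameter}\label{sec:decomp}

From now on, $G=(V,E)$ is a digraph with lengths $c:E\to\mathbb R_{\ge0}$. Let
$\Hs$ be a family of at most $r$ walks in $G$ that together visit all vertices,
and let $c(\Hs)$ be their total length.

For $W\subseteq V$, a \emph{$W$-segment} of a walk is a maximal subwalk all of
whose vertices lie in $W$. It may be a single vertex. The \emph{width} $w(W)$ is
the total number of $W$-segments of the walks in $\Hs$. Let $H[W]$ be the
digraph on $W$ that has one edge for every step of these walks with both ends in
$W$. If $H[W]$ is strongly connected, $\Delta(W)$ denotes its diameter with
respect to $c$.

\begin{definition}
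Let $j\ge r$ be an integer. A partition of $V$ is \emph{$j$-admissible} if it can
be obtained from $\{V\}$ by repeatedly splitting a part into two nonempty parts,
in such a way that every set that occurs has width at most $2j$.
\end{definition}

Since $w(V)\le r$, the partition $\{V\}$ is $j$-admissible. The point of the next
lemma is that it counts the edges of a cut in one direction only.

\begin{lemma}\label{lem:layers}
Let $W$ be a part of a $j$-admissible partition, and let
$\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_m=W$. Suppose that for
every $i$ at most $t$ edges of $H[W]$ lead from $U_i$ to $W\setminus U_i$. Then
$W$ can be split into the layers $U_i\setminus U_{i-1}$ $(i=1,\dots,m)$ by a
sequence of splits in which all sets have width at most $2(j+t)$.
\end{lemma}

\begin{proof}
We split $U_i$ into $U_{i-1}$ and $U_i\setminus U_{i-1}$ for $i=m,\dots,2$. Every
set that occurs has the form $X=U_b\setminus U_a$ with $a<b$. Consider two
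consecutive $X$-segments within one $W$-segment, and the steps from the end of
the first to the beginning of the second. If the first of these steps leads to
$W\setminus U_b$, it leaves $U_b$. Otherwise it leads to $U_a$, and a later one
of these steps leaves $U_a$. Different pairs of consecutive $X$-segments yield
different steps. Hence $w(X)\le w(W)+2t$.
\end{proof}

For $j\ge r$, let $\psi(j)$ be the minimum of $\sum_{W\in\Ps}c(H[W])$ over all
$j$-admissible partitions $\Ps$. Among the partitions attaining the minimum, let
$\Ps_j$ be one with as many parts as possible. The numbers
$\delta_j:=\psi(j)-\psi(j+1)$ are nonnegative, and $\sum_j\delta_j\le c(\Hs)$.

\begin{lemma}\label{lem:diam}
For every $W\in\Ps_j$ the digraph $H[W]$ is strongly connected, and
\[
 \Delta_j\ :=\ \sum_{W\in\Ps_j}\Delta(W)\ \le\ \sum_{i\ge j}\frac{\delta_i}{i-j+1}.
\]
\end{lemma}

\begin{proof}
If $H[W]$ were not strongly connected, some nonempty proper subset of $W$ would
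have no leaving edge in $H[W]$. Lemma~\ref{lem:layers} with $t=0$ would then
allow us to split $W$, contrary to the choice of $\Ps_j$.

For each $W\in\Ps_j$ choose a vertex $u$ from which some vertex has distance
$\Delta(W)$ in $H[W]$. Let $f(v)$ be the distance from $u$ to $v$ in $H[W]$. For
$0\le y<\Delta(W)$, let $g_W(y)$ be the number of edges of $H[W]$ that leave the
level set $\{v\in W:f(v)\le y\}$. By strong connectivity, $g_W(y)\ge1$.

Fix an integer $t\ge1$. Apply Lemma~\ref{lem:layers} to every $W\in\Ps_j$ and the
chain of its level sets with $g_W(y)\le t$. The result is a $(j+t)$-admissible
partition. An edge that leaves one of these level sets no longer lies within a
part. An edge $(v,v')$ leaves the level set of $y$ only if $f(v)\le y<f(v')$,
and $f(v')-f(v)\le c(v,v')$. Therefore
\[
 \sum_{W\in\Ps_j}\int_{\{y:\,g_W(y)\le t\}}g_W(y)\,dy
 \ \le\ \psi(j)-\psi(j+t)\ =\ \sum_{i=j}^{j+t-1}\delta_i .
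\]
Multiply this by $\frac1{t(t+1)}$ and sum over all $t\ge1$. We have
$\sum_{t\ge g}\frac1{t(t+1)}=\frac1g$ for every positive integer $g$. So the
left-hand side becomes $\sum_W\int_0^{\Delta(W)}1\,dy=\Delta_j$, and on the
right-hand side $\delta_i$ gets the coefficient $\frac1{i-j+1}$.
\end{proof}

\begin{theorem}\label{thm:decomp}
For every positive integer $r$ and every $\delta>0$ there is an integer $J$ with
the following property. For every family $\Hs$ as above, there are a
$j\in\{r,\dots,J\}$ and a $j$-admissible partition $\Ps$ such that $H[W]$ is
strongly connected for all $W\in\Ps$ and
\[
 2j\sum_{W\in\Ps}\Delta(W)\ \le\ \delta\cdot c(\Hs).
\]
\end{theorem}

\begin{proof}
Let $h_j:=1+\frac12+\dots+\frac1j$. For every positive integer $i$ we have
\[
 \sum_{j=1}^i\frac1{h_j\,(i-j+1)}\ \le\ 3 .
\]
Indeed, each term with $j\le\frac i2$ is at most $\frac2i$, so these terms sum to
at most $1$. For $j>\frac i2$ we have $h_i\le h_{2j}\le h_j+1\le2h_j$, so the
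other terms sum to at most $2$. With Lemma~\ref{lem:diam} we get
\begin{equation}\label{eq:sum}
 \sum_{j\ge r}\frac{\Delta_j}{h_j}\ \le\ 3\sum_{i\ge r}\delta_i\ \le\ 3\,c(\Hs).
\end{equation}
The series $\sum_j\frac1{jh_j}$ diverges because $h_j\le1+\ln j$. Choose $J$ with
$\sum_{j=r}^J\frac1{jh_j}\ge\frac6\delta$. If $2j\Delta_j>\delta\,c(\Hs)$ held for
all $j\in\{r,\dots,J\}$, the left-hand side of \eqref{eq:sum} would exceed
$3\,c(\Hs)$. So one of $\Ps_r,\dots,\Ps_J$ is as required.
\end{proof}

\section{Instances with few salesmen}\label{sec:few}

In the \emph{min-max $k$-path problem} we are given a digraph $G=(V,E)$ with
nonnegative lengths and vertices $s_1,t_1,\dots,s_k,t_k$. We look for walks from
$s_i$ to $t_i$ $(i=1,\dots,k)$ that together visit all vertices, and we minimize
the length of the longest one. We assume that such walks exist. A \emph{tour} of
a digraph is a closed walk that visits all its vertices.

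\begin{theorem}\label{thm:few}
Let $k$, $\alpha\ge1$, and $\epsilon>0$ be constants. Let $\mathcal G$ be a class
of weighted digraphs that is closed under taking induced subgraphs. Suppose that
a polynomial-time algorithm $\mathcal A$ finds an $\alpha$-approximate shortest
tour in every strongly connected member of $\mathcal G$. Then the min-max
$k$-path problem on $\mathcal G$ has a polynomial-time
$(\alpha+\epsilon)$-approximation algorithm.
\end{theorem}

We assume $\epsilon<\frac12$ and prove the ratio $\alpha+4\epsilon$, which
suffices. We may also assume that $G$ has no parallel edges and, by the choice of
the unit, that all lengths are integers. Fix an optimum solution
$P_1^*,\dots,P_k^*$. Its value $\opt$ is at most $n^2\max_ec(e)$. By trying powers
of $2$ and returning the best solution found, we may assume that we know a
number $B\ge1$ with $\opt\le B\le\max\{1,2\,\opt\}$.

\subsection{Computing guide walks}

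\citet{STV20} proved that there are a constant $\lambda$ and a polynomial-time
algorithm that finds a $\lambda$-approximate shortest tour in any strongly
connected digraph with nonnegative lengths. We take $\lambda$ to be an integer.

\begin{lemma}\label{lem:guide}
In polynomial time we can compute at most $2\lambda k$ walks in $G$, of total
length at most $2\lambda kB$, that together visit all vertices.
\end{lemma}

\begin{proof}
As in \citet{FS07}, we let the salesmen return at a price. Add a vertex $z$ and,
for $i=1,\dots,k$, an edge $(z,s_i)$ of length $B$ and an edge $(t_i,z)$ of length
$0$. The new digraph has a tour of length at most $2kB$, so we can find one of
length at most $2\lambda kB$. This tour leaves $z$ at most $2\lambda k$ times.
Deleting $z$ from it gives the walks.
\end{proof}

We call these the \emph{guide walks}. (For the min-max multiple TSP one could use
a doubled minimum spanning tree instead.) Let $r:=(2\lambda+1)k$ and
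$\delta:=\frac\epsilon{(\alpha+3)r}$. Let $J$ be as in Theorem~\ref{thm:decomp},
and $K:=2J$. These are constants. Let $\Bs$ be the family of all nonempty sets
that are the union of the vertex sets of at most $K$ subwalks of guide walks. It
has polynomial size.

For the analysis, let $\Hs$ consist of the guide walks and $P_1^*,\dots,P_k^*$.
These are at most $r$ walks, and $c(\Hs)\le rB$. Take $j$ and $\Ps$ from
Theorem~\ref{thm:decomp}, and fix a sequence of splits showing that $\Ps$ is
$j$-admissible. Call the sets that occur in it (including $V$) \emph{relevant}.
A relevant set $W$ has width at most $2j\le K$. It is the union of the vertex
sets of the $W$-segments of the guide walks, so $W\in\Bs$. Moreover, the optimum
walks have at most $2j$ $W$-segments, and
\begin{equation}\label{eq:small}
 (\alpha+3)\cdot2j\sum_{W\in\Ps}\Delta(W)\ \le\ \epsilon B .
\end{equation}

\subsection{The dynamic program}

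A \emph{state} consists of a set $W\in\Bs$ and a list $(a_1,b_1),\dots,(a_m,b_m)$
of pairs of vertices of $W$, where $1\le m\le K$. A \emph{realization} of this
state is a list of walks $R_1,\dots,R_m$ in $G[W]$ that together visit $W$, where
$R_i$ leads from $a_i$ to $b_i$. We use two operations to generate realizations.

\begin{description}
\item[Divide.] This requires $G[W]$ to be strongly connected. Apply $\mathcal A$
to $G[W]$. Join the vertices cyclically, in the order of their first visits, by
shortest paths in $G[W]$. This gives a tour $u_0,\dots,u_\ell$ with $\ell\le n^2$
that is no longer than the one found by $\mathcal A$. Choose indices
$0=\ell_0\le\ell_1\le\dots\le\ell_m=\ell$. Let $R_i$ consist of a shortest path
in $G[W]$ from $a_i$ to $u_{\ell_{i-1}}$, the subwalk
$u_{\ell_{i-1}},\dots,u_{\ell_i}$, and a shortest path in $G[W]$ from
$u_{\ell_i}$ to $b_i$.
\item[Merge.] Take a partition of $W$ into $W_1,W_2\in\Bs$, one realization of a
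state with set $W_1$, and one of a state with set $W_2$. Arrange their walks in
$m$ nonempty sequences, using each walk once. In each sequence, join the end of
every walk to the beginning of the next by an edge of $G$. This requires that
these edges exist and that the resulting walks have the prescribed ends.
\end{description}

Divide produces at most $n^2+2Kn$ steps, and Merge adds at most $2K$. By
induction on $|W|$, every generated realization has at most
$M:=n(n^2+2Kn+2K)$ steps. Let $\eta:=\frac{\epsilon B}M$ and
$\tilde c(e):=\lfloor c(e)/\eta\rfloor$. The \emph{signature} of a realization is
$(\tilde c(R_1),\dots,\tilde c(R_m))$.

We process the states in order of increasing $|W|$. For each state we apply
Divide in all possible ways, and Merge in all possible ways to the realizations
stored so far. For each signature that occurs and has all entries at most
$(\alpha+\epsilon)B/\eta$, we store one realization. Since
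$B/\eta=M/\epsilon$, this takes polynomial time. The output is the best
realization stored for the state with set $V$ and list
$(s_1,t_1),\dots,(s_k,t_k)$.

\subsection{Bounding the longest walk}

For a relevant set $W$, let $S_1,\dots,S_m$ be the $W$-segments of
$P_1^*,\dots,P_k^*$, in their natural order. The \emph{optimum state} of $W$ lists
their first and last vertices.

\begin{lemma}\label{lem:divide}
Let $W\in\Ps$. Then Divide generates a realization of the optimum state of $W$
with $c(R_i)\le\alpha\,c(S_i)+(\alpha+3)\Delta(W)$ for $i=1,\dots,m$.
\end{lemma}

\begin{proof}
Write $\Delta:=\Delta(W)$. Every edge of $H[W]$ is an edge of $G[W]$. So $G[W]$ is
strongly connected, and all distances in it are at most $\Delta$. Let
$T_i:=\alpha\sum_{h=1}^i(c(S_h)+\Delta)$ for $i=0,\dots,m$. Joining
$S_1,\dots,S_m$ cyclically by shortest paths yields a tour of $G[W]$. Hence the
tour $u_0,\dots,u_\ell$ has length at most $T_m$. Each of its edges lies on a
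shortest path and so has length at most $\Delta$.

For $0<i<m$ let $\ell_i$ be the smallest index for which $u_0,\dots,u_{\ell_i}$
has length at least $T_i$, and let $\ell_i:=\ell$ if there is none. Then for
$i=1,\dots,m$ the walk $u_0,\dots,u_{\ell_i}$ has length at most $T_i+\Delta$.
Moreover, either $u_0,\dots,u_{\ell_{i-1}}$ has length at least $T_{i-1}$, or
$\ell_{i-1}=\ell_i=\ell$. So the $i$-th subwalk has length at most
$T_i-T_{i-1}+\Delta=\alpha\,c(S_i)+(\alpha+1)\Delta$. The two shortest paths add
at most $2\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We define a \emph{target} realization of the optimum state of each relevant set.
For $W\in\Ps$ it is the one from Lemma~\ref{lem:divide}. Suppose that $W$ is split
into $W_1$ and $W_2$. Each $W$-segment of an optimum walk consists of
$W_1$-segments and $W_2$-segments, joined by single edges. The target for $W$
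arises by merging the targets for $W_1$ and $W_2$ in the same arrangement, with
the same edges.

The $i$-th walk of the target for $V$ arises from $P_i^*$ by replacing, for all
$W\in\Ps$, each $W$-segment as in Lemma~\ref{lem:divide}. There are at most $2j$
such segments for each $W$. By \eqref{eq:small}, this walk has length at most
\begin{equation}\label{eq:target}
 \alpha\,c(P_i^*)+\epsilon B\ \le\ \alpha\,\opt+\epsilon B\ \le\ (\alpha+\epsilon)B .
\end{equation}
Every walk of every target is a subwalk of one of these $k$ walks. So the
signatures of all targets have entries at most $(\alpha+\epsilon)B/\eta$.

We claim that for the optimum state of every relevant set, we store a
realization with the same signature as the target. For $W\in\Ps$ the target
itself is generated. For the other sets the claim follows by induction, because
the state and the signature produced by Merge depend only on the arrangement and
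on the two states and signatures that are merged.

A walk $R$ with at most $M$ steps satisfies
$\eta\,\tilde c(R)\le c(R)\le\eta\,\tilde c(R)+\epsilon B$. By the claim for $W=V$
and \eqref{eq:target}, the longest walk of our output has length at most
$\alpha\,\opt+2\epsilon B$. If $\opt\ge1$, this is at most
$(\alpha+4\epsilon)\opt$. If $\opt=0$, then $B=1$, and this length is an integer
less than $1$.
\end{proof}

\section{Conclusion}

The min-max multiple TSP is the case of the min-max $k$-path problem in which
$\mathcal G$ consists of the complete digraphs with symmetric metric lengths and
$s_i=t_i=s$ for all $i$. We use Theorem~\ref{thm:many} if $k\ge k_0$ and
Theorem~\ref{thm:few} otherwise; note that $\alpha<\frac6{4-\alpha}$. By
\citet{KKO23}, the metric TSP has a deterministic polynomial-time
$\alpha$-approximation algorithm for some constant $\alpha<\frac32$, and then
$\frac6{4-\alpha}<\frac{12}5$. This proves our main result.

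\begin{theorem}
Let $\alpha\in(1,\frac32]$ and $\epsilon>0$. If the metric TSP has a
polynomial-time $\alpha$-approximation algorithm, then the min-max multiple TSP
has a polynomial-time $\bigl(\frac6{4-\alpha}+\epsilon\bigr)$-approximation
algorithm. In particular, it has a deterministic polynomial-time
$\frac{12}5$-approximation algorithm.\qed
\end{theorem}

The algorithm of Christofides and Serdyukov already gives $\frac{12}5+\epsilon$.

For fixed $k$, Theorem~\ref{thm:few} is best possible up to $\epsilon$. To see
this, glue $k$ copies of a TSP instance with optimum value $L$ together at one
vertex, and make this vertex the depot. Then $\opt\le L$. The routes of a
$\rho$-approximate solution have total length at most $\rho kL$, so they induce a
tour of length at most $\rho L$ in one of the copies. Hence, for every fixed $k$,
the min-max problem and the TSP have the same infimum of achievable ratios. This
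holds in the symmetric and in the asymmetric case.

For unbounded $k$, a large gap between $\alpha$ and $\frac6{4-\alpha}$ remains.
Our method lets a salesman go to the maximum height twice, so it cannot give a
ratio below $2$. It would be interesting to know whether such a ratio is
possible. Another question concerns the running time. For large $k$ we need only
$O(\epsilon^{-1}\log n)$ calls to the TSP algorithm, but our bound on the
exponent in Theorem~\ref{thm:few} is doubly exponential in $k/\epsilon$. Can the
directed result be obtained with an exponent that is polynomial in $k/\epsilon$?

\begin{thebibliography}{99}

\bibitem[Blauth et~al.(2023)]{BTV23}
J.~Blauth, V.~Traub, and J.~Vygen. Improving the approximation ratio for
capacitated vehicle routing. \emph{Mathematical Programming} 197 (2023), 451--497.

\bibitem[Blum et~al.(2007)]{BCKLMM07}
A.~Blum, S.~Chawla, D.~R. Karger, T.~Lane, A.~Meyerson, and M.~Minkoff.
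Approximation algorithms for orienteering and discounted-reward TSP.
\emph{SIAM Journal on Computing} 37 (2007), 653--670.

\bibitem[Christalla and Traub(2026)]{CT26}
M.~Christalla and V.~Traub. Approximation algorithms for asymmetric multi-path
TSP. arXiv:2611.26188, 2026.

\bibitem[Christofides(1976)]{Chr76}
N.~Christofides. Worst-case analysis of a new heuristic for the travelling
salesman problem. Technical Report 388, Carnegie Mellon University, 1976.

\bibitem[Feige and Singh(2007)]{FS07}
U.~Feige and M.~Singh. Improved approximation ratios for traveling salesperson
tours and paths in directed graphs. \emph{Proceedings of APPROX} 2007, 104--118.

\bibitem[Frederickson et~al.(1978)]{FHK78}
G.~N. Frederickson, M.~S. Hecht, and C.~E. Kim. Approximation algorithms for some
routing problems. \emph{SIAM Journal on Computing} 7 (1978), 178--193.

\bibitem[Friggstad(2013)]{Fri13}
Z.~Friggstad. Multiple traveling salesmen in asymmetric metrics.
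\emph{Proceedings of APPROX} 2013. arXiv:1112.2930.

\bibitem[Karlin et~al.(2023)]{KKO23}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A deterministic better-than-3/2
approximation algorithm for metric TSP. \emph{Proceedings of IPCO} 2023.

\bibitem[Li(2026)]{Li26}
H.~Li. Reducing asymmetric path TSP to asymmetric TSP. arXiv:2611.21453, 2026.

\bibitem[Nagarajan and Ravi(2012)]{NR12}
V.~Nagarajan and R.~Ravi. Approximation algorithms for distance constrained
vehicle routing problems. \emph{Networks} 59 (2012), 209--214.

\bibitem[Schrijver(1986)]{Sch86}
A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Serdyukov(1978)]{Ser78}
A.~I. Serdyukov. On some extremal walks in graphs (in Russian).
\emph{Upravlyaemye Sistemy} 17 (1978), 76--79.

\bibitem[Svensson et~al.(2020)]{STV20}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh. A constant-factor approximation
algorithm for the asymmetric traveling salesman problem.
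\emph{Journal of the ACM} 67 (2020), Article 37.

\bibitem[Traub and Vygen(2018)]{TV18}
V.~Traub and J.~Vygen. Beating the integrality ratio for $s$-$t$-tours in graphs.
\emph{Proceedings of FOCS} 2018. arXiv:1804.03112.

\bibitem[Traub and Vygen(2025)]{TV25}
V.~Traub and J.~Vygen. \emph{Approximation Algorithms for Traveling Salesman
Problems}. Cambridge University Press, 2025.

\bibitem[Traub et~al.(2022)]{TVZ22}
V.~Traub, J.~Vygen, and R.~Zenklusen. Reducing path TSP to TSP.
\emph{SIAM Journal on Computing} 51 (2022). arXiv:1907.10376.

\bibitem[Zenklusen(2019)]{Zen19}
R.~Zenklusen. A 1.5-approximation for path TSP. \emph{Proceedings of SODA} 2019,
1539--1549.

\end{thebibliography}
\end{document}
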